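\documentclass{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\setlist[enumerate]{label=(\arabic*)}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}~}
\newcommand{\proofstep}[1]{\medskip\noindent\emph{#1}~}

\title{Public Bads Inside Private Chores:\\ Approximate EF1 with Fractional Pareto Optimality Is Hard}
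\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the division of indivisible chores among $n$ agents with additive costs. An allocation that is envy-free up to one chore (EF1) and fractionally Pareto optimal (fPO) always exists, but finding one is PPAD-complete. The best known polynomial-time algorithm that keeps fPO approximates EF1 within a factor of $n/2$, whereas the known hardness excludes only a factor of $1+1/n$. This leaves open whether a constant factor is achievable.

We show that it is not, unless PPAD is tractable. For every fixed $\epsilon>0$, it is PPAD-hard to find an fPO allocation that is $n^{1/4-\epsilon}$-EF1, even with polynomially bounded costs. The proof has a parallel in a recent insight about \emph{public} bads: under Lindahl prices, a large group that shares a bad can be loaded with far more of it than an individual can. We show that indivisible chores can bind agents into such groups, and that the resulting asymmetry can implement logic gates that tolerate polynomially large errors.
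\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

Night shifts, teaching duties, and maintenance jobs cannot be split, and people disagree about which of them are the worst. A good assignment should exploit this disagreement without leaving anyone with much more work than their peers. The standard way to formalize these goals is to ask for \emph{envy-freeness up to one chore} (EF1) together with Pareto optimality. Market-based algorithms deliver the latter in its fractional form (fPO), which is certified by prices and can be checked efficiently.

\citet{Mah25} proved that EF1 and fPO are always compatible for additive costs, and \citet{Shah26} proved that finding such an allocation is PPAD-complete. It is then natural to keep efficiency and accept envy up to a multiplicative factor $\alpha$. Here, little is known. \citet{GMQ25} obtained $\alpha=n-1$ by rounding a market equilibrium, and the best factor known to be achievable in polynomial time is $n/2$ \citep{Shah26}. On the other side, hardness is known only up to $\alpha=1+1/n$ \citep{Shah26}.

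There is reason to hope for a constant factor, because neighboring problems admit one. If agents may delete two chores instead of one, a factor of $2$ can be achieved in polynomial time along with fPO. If efficiency is relaxed by a fixed factor $1+\delta$, then $(1+2/\delta)$-EF1 can be achieved \citep{Shah26}. If efficiency is dropped, even the stronger notion of EFX can be approximated within any factor above $3$ \citep{Mur26,QFL26}. This brings us to the question we study.

\begin{quote}
\emph{Is there a constant $\alpha$ for which an $\alpha$-EF1 and fPO allocation of chores can be computed in polynomial time? If not, how quickly must $\alpha$ grow with the number of agents?}
\end{quote}

\subsection{Our Results \& Techniques}\label{sec:results}

We answer the first question negatively, assuming that PPAD is intractable, and show that the growth must be polynomial.

\begin{theorem}\label{thm:main}
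There is an absolute constant $\kappa$ such that, for every fixed $\epsilon\in(0,1/4)$, it is PPAD-hard to compute an allocation of indivisible chores that is $n^{1/4-\epsilon}$-EF1 and $(1+n^{-\kappa})$-fPO. This holds even if all costs are powers of two between $1$ and $n^\kappa$.
\end{theorem}

\begin{corollary}\label{cor:constant}
For every rational constant $\alpha\ge1$, computing an $\alpha$-EF1 and fPO allocation of indivisible chores with additive costs is PPAD-complete.
\end{corollary}

Under the same assumption, the best efficiently achievable factor is therefore $n^{\Theta(1)}$ with one deletion, although it is at most $2$ with two deletions. For the price version of EF1, our exponent improves to $1/2-\epsilon$ (Proposition~\ref{prop:price}). We do not determine the exact exponent. Our results also do not cover the weaker requirement of Pareto optimality among integral allocations.

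Our construction has a parallel, reviewed in Section~\ref{sec:review}, in the theory of public bads due to \citet{CEPS26}. They show that Lindahl equilibria are fair when each agent can bear all the cost alone. When this condition fails, Lindahl prices can work against cohesive groups: the more agents share a bad, the more of it they receive. We use a similar effect as a computational device. A bad that is shared by a large group, but would be borne by a single agent outside it, can be decisive for that agent and imperceptible to the group. Influence then flows in only one direction, as it does in a logic gate.

In Section~\ref{sec:clubs}, we isolate this effect in a model that we call a \emph{club economy}, together with a coarse version of the Lindahl conditions. We then simulate club economies with private indivisible chores. If $L$ agents must divide $L-1$ very costly chores, then fPO forces them to have a common weight, and so they act as a single club.

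In Section~\ref{sec:hardness}, we show that coarse Lindahl equilibria encode solutions of the Pure-Circuit problem. Club economies directly implement only monotone gates, so we first remove all negations from the circuit, at the cost of one global condition. Section~\ref{sec:together} combines the two reductions.

\subsection{Related Work}\label{sec:related}

\myparagraph{Fair and efficient allocation of indivisible items.}
For goods, maximum Nash welfare is EF1 and Pareto optimal \citep{CKM19}. \citet{BKV18} proved that EF1 and fPO are compatible, using the price version of EF1. For chores, \citet{GMQ25} introduced earning-restricted equilibria and showed that their factor of $n-1$ is tight for rounding the equilibrium they use. \citet{Mur26} gave an approximation scheme for these equilibria. Theorem~\ref{thm:main} shows that a polynomial loss is not specific to rounding.

\myparagraph{Markets for divisible bads.}
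\citet{BMSY17} described competitive allocations of private bads through critical points of the Nash product. These allocations can be approximated efficiently \citep{CKMN24}, and computing an exact equilibrium of a linear chores market is CLS-complete \citep{LMT26,KMN26}. \citet{CEPS26} extended the critical point description, and in part the algorithm, to public bads.

\myparagraph{Previous hardness results.}
The closest work is that of \citet{Shah26}, who proves that finding a $(1+1/n)$-EF$k$ and $(1+n^{-4})$-fPO allocation is PPAD-hard for every fixed number $k$ of deletions. We adopt two ideas from that proof. The first is to encode a Pure-Circuit instance \citep{DFHM24} in the supporting weights, using one group of agents per node and a reference group. The second is to add a grid of comparison agents, who turn differences in earnings into actual envy. Shah's proof also makes its system monotone. It does so by adding an averaging term, and it reads each gate from an inverse-polynomial difference between workloads. Such differences do not survive a large factor $\alpha$. We instead use the club gadget, and we remove negations by adapting the pseudo-complements of \citet{Ber82} from monotone circuit complexity. The general principle that a monotone system can contain arbitrary dynamics on a hypersurface goes back to \citet{Sma76}.

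\section{Review: Private Chores and Public Bads}\label{sec:review}

\myparagraph{Model of chores.}
Write $[t]=\set{1,\dots,t}$. A chores instance $(N,M,c)$ has a set $N$ of $n$ agents, a set $M$ of $m$ chores, and rational costs $c_i(j)$, which are positive in all instances we construct. Costs are additive. An \emph{allocation} $X=(X_i)_{i\in N}$ is a partition of $M$. A \emph{fractional allocation} may split chores among agents, with costs extended linearly.

\begin{definition}[$\alpha$-EF1]
For $\alpha\ge1$, an allocation $X$ is \emph{$\alpha$-EF1} if, for all $i,k\in N$ with $X_i\neq\emptyset$, some $j\in X_i$ satisfies $c_i(X_i\setminus\set{j})\le\alpha\cdot c_i(X_k)$. EF1 is the case $\alpha=1$.
\end{definition}

\begin{definition}[Fractional Pareto Optimality]
An allocation $X$ is \emph{fPO} if no fractional allocation $Y$ has $c_i(Y_i)\le c_i(X_i)$ for all $i$ with at least one strict inequality. For $\delta>0$, it is \emph{$(1+\delta)$-fPO} if no fractional allocation $Y$ has $(1+\delta)\,c_i(Y_i)<c_i(X_i)$ for all $i$.
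\end{definition}

Given weights $w\in\R_{>0}^N$, we call $w_ic_i(j)$ the \emph{bid} of agent $i$ on chore $j$. The weights \emph{support} $X$ if every chore is held by an agent whose bid on it is lowest. The following characterization is standard; see, e.g., \citet{BS24}.

\begin{lemma}\label{lem:weights}
When all costs are positive, an allocation is fPO if and only if some $w\in\R_{>0}^N$ supports it.
\end{lemma}

Supporting weights can be found by linear programming. The next lemma, proved in Appendix~\ref{app:review}, lets us work with exact fPO until the very end.

\begin{lemma}\label{lem:robust}
Suppose that all costs are powers of two in $[1,c_{\max}]$, and let $0<\delta\le 1/(2nm\,c_{\max})$. Every $(1+\delta)$-fPO allocation without empty bundles is fPO.
\end{lemma}

\myparagraph{Model of public bads.}
With public bads, one chooses a lottery over alternatives, and each alternative $a$ imposes a cost $c_i(a)\ge0$ on every agent $i$. \citet[Section~6]{CEPS26} describe \emph{zero-respecting Lindahl allocations} through weights $\beta_i>0$ and personalized prices $\beta_ic_i(a)$. The lottery uses only alternatives whose personalized prices have the smallest sum, and all agents have the same expected personalized price, or \emph{spending}.

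They call an instance \emph{axes-cutting} if, for each agent, some alternative is costly to that agent alone. Instances that come from private bads are axes-cutting. The following is a rescaled version of their example of what can happen otherwise.

\begin{example}[Sharing a Bad Weakens a Group; {\citealp[Section~4.1]{CEPS26}}]\label{ex:group}
A task must be done either by a club of $L$ agents or by one outsider.
\begin{center}
\begin{tabular}{lcc}
\toprule
 & Club does it & Outsider does it\\
\midrule
Cost to each club member & $1/L$ & $0$\\
Cost to the outsider & $0$ & $1$\\
\bottomrule
\end{tabular}
\end{center}
With unit weights, the personalized prices of each alternative sum to $1$. Equal spending then requires the club to do the task with probability $L/(L+1)$. The club competes for the task with its total cost, but each member is credited with only a $1/L$ share of the price.\qed
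\end{example}

\section{Club Economies}\label{sec:clubs}

We now consider many clubs and many bads. The same bad may be shared by the members of one club and fall on a single member of another.

\begin{definition}[Club Economy]
A \emph{club economy} consists of a nonempty set $V$ of clubs, a nonempty set $B$ of bads, an integer club size $L\ge3$, and costs $\gamma_v(b)>0$. For each club $v$, every bad is declared either \emph{private} or \emph{public}.

Given weights $\beta\in\R_{>0}^V$, the \emph{price} of $b$ is $p(b)=\min_{v\in V}\beta_v\gamma_v(b)$. The clubs attaining this minimum are \emph{cheapest} for $b$. The \emph{personalized price} of $b$ for $v$ is
\[
p_v(b)=\begin{cases}\beta_v\gamma_v(b)&\text{if $b$ is private for $v$,}\\ \beta_v\gamma_v(b)/L&\text{if $b$ is public for $v$.}\end{cases}
\]
\end{definition}

In place of equal spending, we impose a ceiling and a floor that are a factor $W$ apart.

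\begin{definition}[Coarse Lindahl Equilibrium]\label{def:coarse}
For $W\ge1$, weights $\beta$ and a number $U>0$ form a \emph{$W$-coarse Lindahl equilibrium} if:
\begin{enumerate}
\item \emph{Spending ceiling:} If a bad $b$ is private for every club that is cheapest for it, then $p(b)\le U$.
\item \emph{Spending floor:} Every club $v$ is cheapest for some bad $b$ with $p_v(b)\ge U/W$. We say that such a bad \emph{sustains} $v$.
\end{enumerate}
\end{definition}

These conditions become weaker as $W$ grows. They are unaffected if we multiply $U$ and all weights, or $U$ and all costs, by a common factor.

The asymmetry of Example~\ref{ex:group} appears when $L>W$. A bad whose price lies strictly between $U$ and $LU/W$ is too expensive to be left to a club for which it is private. Yet it is too cheap to sustain a club for which it is public.

\subsection{Simulating Clubs with Indivisible Chores}\label{sec:simulation}

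Fix an integer $\alpha\ge1$ and a club economy with $q$ clubs and $r$ bads. Assume that its costs are powers of two in $[1,C]$, where $C$ is also a power of two. Define
\[
\Lambda=\set{2^t: t\in\Z,\ 1/C\le 2^t\le 2C},\qquad s=2q+q^2|\Lambda|,\qquad D=6\alpha sC,
\]
and let $H$ be the smallest power of two that exceeds $2\alpha CrDL$. We build the following chores instance.

\myparagraph{Agents.}
Each club $v$ has $L$ \emph{members}, numbered $1,\dots,L$. There is also an \emph{observer} $(v,u,\lambda)$ for all $v,u\in V$, not necessarily distinct, and all $\lambda\in\Lambda$. Thus, $n=qL+q^2|\Lambda|$.

\myparagraph{Chores.}
Each club has $L-1$ \emph{heavy chores}. Each bad is represented by $DL$ chores called its \emph{pieces}, which are divided into $L$ batches of $D$ pieces.

In every club, exactly two members are \emph{responsible} for each piece. If $b$ is private for $v$, then members $1$ and $2$ of $v$ are responsible for all pieces of $b$. If $b$ is public for $v$, then members $\ell$ and $\ell+1$ (cyclically) are responsible for batch $\ell$.

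\myparagraph{Costs.}
The costs are given in the table. Every piece costs every agent between $1/C$ and $2C$.
\begin{center}
\begin{tabular}{lll}
\toprule
Agent & Piece of bad $b$ & Heavy chore\\
\midrule
Member of club $v$ & $\gamma_v(b)$ if responsible for it & $H$ if it belongs to $v$\\
 & $2\gamma_v(b)$ otherwise & $4C^2H$ otherwise\\
\addlinespace
Observer $(v,u,\lambda)$ & $\min\set{\gamma_v(b),\ \lambda\gamma_u(b)}$ & $4C^2H$\\
\bottomrule
\end{tabular}
\end{center}
Note that $m\ge DL\ge sL>n$.

\begin{theorem}\label{thm:simulation}
Given an $\alpha$-EF1 and fPO allocation of this instance, one can compute a $16rs\alpha^2$-coarse Lindahl equilibrium of the club economy in polynomial time.
\end{theorem}

Fix such an allocation $X$ and supporting weights $w$. Let $\beta_v$ be the smallest weight of a member of club $v$, and let $p(b)$ and $p_v(b)$ be the prices that $\beta$ induces in the club economy. We prove two lemmas. The first shows that the members of a club act as one.

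\begin{lemma}[Clubs Are Cohesive]\label{lem:cohesive}
The following hold.
\begin{enumerate}
\item No bundle is empty. Observers hold no heavy chores, and each club $v$ has exactly one member $i_v$ who holds no heavy chore. We call $i_v$ the \emph{delegate} of $v$.
\item Every member of club $v$ has weight $\beta_v$. The observer $(v,u,\lambda)$ has weight $\max\set{\beta_v,\beta_u/\lambda}$.
\item The lowest bid on each piece of $b$ is $p(b)$. If a member of $v$ holds such a piece, then she is responsible for it and $v$ is cheapest for $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
\proofstep{Step 1: No bundle is empty, and nobody holds two heavy chores.}
If a bundle were empty, then $\alpha$-EF1 would allow each agent at most one chore, contradicting $m>n$. There are fewer than $n$ heavy chores, so some bundle contains none. This bundle costs every agent at most $2CrDL<H/\alpha$. An agent with two heavy chores would have cost at least $H$ after any deletion, violating $\alpha$-EF1.

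\proofstep{Step 2: Heavy chores stay in their clubs.}
Let $w_{\min}$ be the smallest weight of any agent. An agent who holds a piece has a lowest bid on it, so her weight is at most $2C^2w_{\min}$. If an agent $i$ outside club $v$ holds a heavy chore of $v$, then comparing bids gives
\begin{equation}\label{eq:foreign}
\beta_v\ge4C^2w_i.
\end{equation}
Suppose that this happens, and let $v^*$ be a club with the largest $\beta_{v^*}$. Then $\beta_{v^*}\ge4C^2w_{\min}$, so no member of $v^*$ holds a piece. By \eqref{eq:foreign} and the choice of $v^*$, no member of $v^*$ holds a heavy chore of another club. Hence, its $L$ members hold at most $L-1$ chores in total, contradicting Step~1.

The heavy chores of each club are therefore held by $L-1$ distinct members of that club. This proves (1).

\proofstep{Step 3: Members have equal weights.}
All members of $v$ have the same cost for its heavy chores, so the $L-1$ holders have weight $\beta_v$. Of the two members responsible for a piece of $b$, at least one is such a holder. Thus, the lowest bid within $v$ on this piece is exactly $\beta_v\gamma_v(b)$. A member can hold the piece only if she is responsible for it and has weight $\beta_v$. The delegate holds some piece, so her weight is $\beta_v$ as well.

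\proofstep{Step 4: Observers do not change prices.}
Consider the observer $i=(v,u,\lambda)$. If $w_i<\beta_v$, then $i$ bids strictly less than all members of $v$ on every piece, which leaves the delegate of $v$ with nothing. Hence, $w_i\ge\beta_v$. In the same way, $\lambda w_i\ge\beta_u$. So the bid of $i$ on a piece of $b$ is at least
\[
\min\set{\beta_v\gamma_v(b),\ \beta_u\gamma_u(b)}\ge p(b).
\]
If both inequalities on $w_i$ were strict, this bid would exceed $p(b)$ for every $b$. By Step~3, some member bids $p(b)$ on each piece of $b$, so $i$ would hold nothing. Therefore, $w_i=\max\set{\beta_v,\beta_u/\lambda}$. Together with Step~3, this proves (2) and (3).
\end{proof}

We call $p(b)$ the price of each piece of $b$. Let the \emph{earning} $e(i)$ be the total price of the pieces held by agent $i$; heavy chores do not count toward it. Define
\[
\mu=\min_{v\in V}e(i_v)>0\qquad\text{and}\qquad\eta=\max_{b\in B}p(b).
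\]
The second lemma shows that the observers keep all earnings from being much larger than $\mu$.

\begin{lemma}[Earnings Are Bounded]\label{lem:earnings}
Every agent $i$ satisfies $e(i)\le4\alpha^2\mu+3\alpha\eta$.
\end{lemma}
\begin{proof}
An agent's bid on each of her pieces equals its price, and deleting one chore reduces her earning by at most $\eta$. Hence, $\alpha$-EF1 implies
\begin{equation}\label{eq:ef1}
e(i)\le\alpha\,w_ic_i(X_k)+\eta\qquad\text{for all agents $i$ and $k$.}
\end{equation}
Each delegate holds a piece, so each club is cheapest for some bad. As the costs $\gamma_v(b)$ lie in $[1,C]$, any two club weights are within a factor $C$ of each other.

Fix an agent $i$. By Lemma~\ref{lem:cohesive}(2), there is a club $v$ such that, for every $b$, agent $i$ bids at most $2\beta_v\gamma_v(b)$ on each piece of $b$. For a member, this is her own club. For an observer, it is a club that attains the maximum in the formula for her weight.

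Let $u$ be a club with $e(i_u)=\mu$. Choose $\lambda\in\Lambda$ with $\beta_u<\lambda\beta_v\le2\beta_u$, and consider the observer $k=(v,u,\lambda)$. Her weight is $\beta_v$, so her bid on a piece of $b$ is
\[
\min\set{\beta_v\gamma_v(b),\ \lambda\beta_v\gamma_u(b)}.
\]
The second term is at most $2\beta_u\gamma_u(b)$, which equals $2p(b)$ whenever $i_u$ holds a piece of $b$. Since $i_u$ holds only pieces, $w_kc_k(X_{i_u})\le2\mu$. By \eqref{eq:ef1}, we get $e(k)\le2\alpha\mu+\eta$.

The second term also strictly exceeds $\beta_u\gamma_u(b)\ge p(b)$. So whenever $k$ holds a piece of $b$, we have $p(b)=\beta_v\gamma_v(b)$. Since $k$ holds only pieces, the choice of $v$ gives $w_ic_i(X_k)\le2e(k)$. Using \eqref{eq:ef1} once more,
\[
e(i)\le2\alpha(2\alpha\mu+\eta)+\eta\le4\alpha^2\mu+3\alpha\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simulation}]
We show that $\beta$ and $U=8s\alpha^2\mu/(DL)$ satisfy Definition~\ref{def:coarse} with $W=16rs\alpha^2$. Both are computable from $X$ in polynomial time.

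\proofstep{Spending ceiling.}
Suppose that $b$ is private for all of its cheapest clubs. By Lemma~\ref{lem:cohesive}(3), its pieces are held only by observers and by members numbered $1$ or $2$. There are $s$ such agents, so Lemma~\ref{lem:earnings} gives
\[
DL\,p(b)\le4s\alpha^2\mu+3s\alpha\eta.
\]
Every price lies between $\min_v\beta_v$ and $C\min_v\beta_v$. Thus, $\eta\le Cp(b)$, and $3s\alpha\eta\le DL\,p(b)/2$ by the choice of $D$. Rearranging yields $p(b)\le U$.

\proofstep{Spending floor.}
Fix a club $v$. Its delegate earns at least $\mu/r$ from the pieces of some bad $b$. By Lemma~\ref{lem:cohesive}(3), $v$ is cheapest for $b$. The delegate holds at most $DL$ pieces of $b$ if it is private for $v$, and at most $2D$ pieces if it is public for $v$. In both cases, she earns at most $2DL\,p_v(b)$ from them. Therefore,
\[
p_v(b)\ge\frac{\mu}{2rDL}=\frac{U}{16rs\alpha^2}.\qedhere
\]
\end{proof}

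\section{Hardness of Coarse Lindahl Equilibria}\label{sec:hardness}

We reduce from the following problem.

\begin{definition}[Pure-Circuit]
An instance consists of nodes and gates. Each gate involves three distinct nodes, each node is an output of exactly one gate, and cycles are allowed. A solution labels each node $0$, $1$, or $\bot$ so that all gates are satisfied.
\begin{itemize}
\item A \textsc{Nor} gate has two inputs and one output. The output must be $1$ if both inputs are $0$, and it must be $0$ if some input is $1$.
\item A \textsc{Purify} gate has one input and two outputs. At least one output must differ from $\bot$. If the input is $0$ or $1$, both outputs must equal it.
\end{itemize}
\end{definition}

\begin{theorem}[\citealp{DFHM24}]\label{thm:pure}
Finding a solution of a Pure-Circuit instance is PPAD-complete.
\end{theorem}

\subsection{Circuits Without Negation}\label{sec:monotone}

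Raising the weight of one club can only shift bads toward the other clubs. For this reason, we work with monotone gates.

\begin{definition}[Monotone Circuit]
A \emph{monotone circuit} has \textsc{And}, \textsc{Or}, and \textsc{Purify} gates, each involving three distinct nodes. It has two distinguished nodes $z\neq o$. The node $z$ is not an output of any gate, and every other node is an output of exactly one gate. Cycles are allowed. The gates have the following rules.
\begin{center}
\begin{tabular}{lll}
\toprule
Gate & $1$-rule & $0$-rule\\
\midrule
\textsc{And} & both inputs $1$ $\Rightarrow$ output $1$ & some input $0$ $\Rightarrow$ output $0$\\
\textsc{Or} & some input $1$ $\Rightarrow$ output $1$ & both inputs $0$ $\Rightarrow$ output $0$\\
\textsc{Purify} & input $1$ $\Rightarrow$ both outputs $1$ & input $0$ $\Rightarrow$ both outputs $0$\\
\bottomrule
\end{tabular}
\end{center}
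A labeling by $0$, $1$, and $\bot$ is \emph{valid} if it obeys all these rules and no \textsc{Purify} gate has both outputs labeled $\bot$. The circuit is \emph{responsive} if:
\begin{enumerate}
\item every labeling that obeys the $1$-rules and has $z=1$ has $o=1$; and
\item every labeling that obeys the $0$-rules and has $z=0$ has $o=0$.
\end{enumerate}
\end{definition}

If the number of ones among some bits is known, then the negation of each bit is a monotone function of the others \citep{Ber82}. In the next lemma, the condition $o=\bot$ fixes this number approximately.

\begin{lemma}\label{lem:monotone}
Given a Pure-Circuit instance with at least one \textsc{Nor} gate, one can construct in polynomial time a responsive monotone circuit on a superset of its nodes with the following property. Every valid labeling with $o=\bot$ restricts to a solution of the instance.
\end{lemma}
\begin{proof}
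We use two gadgets.

\proofstep{Copies.}
To make $K$ \emph{copies} of a node, we attach to it a binary tree of \textsc{Purify} gates with $K$ leaves. If the node is $1$, the $1$-rules make all copies $1$. If it is $0$, the $0$-rules make all copies $0$. In a valid labeling, at most one copy is $\bot$. Indeed, a node of the tree can be $\bot$ only if its parent is, and no node has two children labeled $\bot$.

\proofstep{Thresholds.}
Given $h\ge2$ nodes and $t\in[h]$, take a sorting network on these nodes with $O(h^2)$ comparators, and implement each comparator by an \textsc{And} gate and an \textsc{Or} gate. We call its $t$-th largest output the \emph{$t$-threshold} of the nodes.

If at least $t$ of the nodes are $1$, then the $1$-rules force the threshold to be $1$. To see this, evaluate the network on Boolean inputs, replacing $\bot$ by $0$. By induction, each node that evaluates to $1$ must be labeled $1$. Symmetrically, if fewer than $t$ of the nodes differ from $0$, then the $0$-rules force the threshold to be $0$.

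\proofstep{Construction.}
Let the \textsc{Nor} gates be numbered $g=1,\dots,d$, and put $K=2d+1$ and $T=dK+1$. Keep all nodes and \textsc{Purify} gates, and delete the \textsc{Nor} gates. Then proceed as follows.
\begin{itemize}
\item For each $g$, add a node $a_g$ that is the \textsc{Or} of the two inputs of $g$, and make $K$ copies of $a_g$.
\item Add the node $z$, and make $T$ copies of it.
\item Let $o$ be the $T$-threshold of all $dK+T$ copies.
\item For each $g$, let the original output $y_g$ of $g$ be the $(T-d-1)$-threshold of all copies except those of $a_g$.
\end{itemize}
If $z=1$, the $1$-rules give at least $T$ copies labeled $1$, so $o=1$. If $z=0$, the $0$-rules leave at most $dK<T$ copies that differ from $0$, so $o=0$. Hence, the circuit is responsive.

\proofstep{Correctness.}
Take a valid labeling with $o=\bot$, and let $\sigma$ be the number of copies labeled $1$. Each of the $d+1$ trees has at most one copy labeled $\bot$. Since $o$ is neither $0$ nor $1$,
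\[
T-d-1\le\sigma\le T-1.
\]
If both inputs of $g$ are $0$, then all copies of $a_g$ are $0$. The other copies then include $\sigma\ge T-d-1$ ones, so $y_g=1$. If some input of $g$ is $1$, then all copies of $a_g$ are $1$. Among the other copies, at most $\sigma-K+d\le T-d-2$ then differ from $0$, so $y_g=0$. Thus, all \textsc{Nor} gates are satisfied. The original \textsc{Purify} gates are satisfied by validity.
\end{proof}

\subsection{Encoding Circuits in Prices}\label{sec:encoding}

Fix a responsive monotone circuit and a power of two $W\ge2$. We build a club economy with club size
\[
L=16W^2.
\]
It has one club for each node and an additional \emph{reference club} $\star$. We specify each bad $b$ by a \emph{cap} $\pi(b)$ and by \emph{discounts} $\theta_v(b)\ge1$, and set
\[
\gamma_v(b)=\pi(b)/\theta_v(b).
\]
Discounts that are not mentioned equal $1$. In particular, the reference club never has a discount above $1$.

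\myparagraph{Ladders.}
A \emph{ladder for node $v$} has a set $I$ of input nodes with $v\notin I$, a level $t$, and a cap $\pi$. It consists of one bad for each $\rho\in\set{2,4,8,\dots,L^2}$. This bad has cap $\pi$, discount $\rho$ for $v$, and discount $t$ for each node in $I$. It is private for $v$ and public for all other clubs. We include the following ladders.
\begin{center}
\begin{tabular}{llcc}
\toprule
Node $v$ & Input set $I$ & Level $t$ & Cap $\pi$\\
\midrule
$z$ & $\emptyset$ & -- & $1$\\
Output of \textsc{And} on $u,u'$ & $\set{u,u'}$ & $L^2$ & $4W$\\
Output of \textsc{Or} on $u,u'$ & $\set{u}$ and $\set{u'}$ (two ladders) & $L^2$ & $4W$\\
First output of \textsc{Purify} on $u$ & $\set{u}$ & $L$ & $4W$\\
Second output of \textsc{Purify} on $u$ & $\set{u}$ & $L^2$ & $4W$\\
\bottomrule
\end{tabular}
\end{center}
The inputs of a ladder play the role of the club in Example~\ref{ex:group}, and $v$ plays the role of the outsider.

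\myparagraph{Anchor.}
There is one more bad, the \emph{anchor}. It has cap $4W$ and discount $2$ for $o$. It is public for $o$ and private for all other clubs.

\begin{theorem}\label{thm:encoding}
Let $(\beta,U)$ be a $W$-coarse Lindahl equilibrium of this economy, scaled so that $\beta_\star=1$. Label a node $v$ by $0$ if $\beta_v\le1$, by $1$ if $\beta_v\ge L^2$, and by $\bot$ otherwise. This labeling is valid and has $o=\bot$.
\end{theorem}

We begin with two observations. The reference club is cheapest for some bad, and no club has a higher cost than the reference club for any bad. Hence,
\begin{equation}\label{eq:basic}
\beta_v\ge1\ \text{ for every club $v$,}\qquad p(b)\le\pi(b)\le4W\ \text{ for every bad $b$.}
\end{equation}
We do not know $U$ in advance. The next two lemmas show that the $1$-rules hold unless $U$ is large, and that the $0$-rules hold unless $U$ is small.

\begin{lemma}[Effect of the Ceiling]\label{lem:up}
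Suppose that $U<2W$. Then the labeling obeys all $1$-rules, and $o\neq1$. The first output of a \textsc{Purify} gate is $1$ whenever its input $u$ has $\beta_u\ge L$. If moreover $U<1/2$, then $z=1$.
\end{lemma}
\begin{proof}
Consider a ladder for $v$ with cap $\pi>2U$ such that $\beta_u\ge t$ for all $u\in I$. We claim that $v$ is labeled $1$. Otherwise, $1\le\beta_v<L^2$, so the ladder contains a bad $b$ whose discount $\rho$ for $v$ satisfies $\rho/2\le\beta_v<\rho$. Then
\[
\pi/2\le\beta_v\gamma_v(b)<\pi.
\]
Every other club $u$ has $\beta_u\gamma_u(b)\ge\pi$, by assumption if $u\in I$ and by \eqref{eq:basic} if $u\notin I$. So $v$ is the only cheapest club for $b$. Since $b$ is private for $v$ and $p(b)\ge\pi/2>U$, the spending ceiling is violated. This proves the claim.

As $4W>2U$, the claim applies to the ladders of all gates. This gives the $1$-rules and the statement about first outputs. If $U<1/2$, the claim also applies to the ladder for $z$.

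Finally, suppose that $o=1$. Then $\beta_o>2$, so $o$ is not cheapest for the anchor. The anchor is thus private for all of its cheapest clubs, and its price is $4W>U$ by \eqref{eq:basic}. This again violates the spending ceiling.
\end{proof}

\begin{lemma}[Effect of the Floor]\label{lem:down}
Suppose that $U\ge1/2$. Then the labeling obeys all $0$-rules, and $o\neq0$. The second output of a \textsc{Purify} gate is $0$ whenever its input $u$ has $\beta_u\le L$. If moreover $U\ge2W$, then $z=0$.
\end{lemma}
\begin{proof}
The choice of $L$ gives
\begin{equation}\label{eq:dilute}
\frac{4W}{L}=\frac{1}{4W}<\frac{U}{W}.
\end{equation}
By \eqref{eq:basic} and \eqref{eq:dilute}, no club is sustained by a bad that is public for it.

We claim that a node $v$ is labeled $0$ if all bads in the ladders for $v$ have price below $U/W$. None of these bads can sustain $v$. So $v$ must be sustained by the anchor, which must be private for $v$. Then $v$ has discount $1$ on the anchor and is cheapest for it. Hence, $\beta_v\le\beta_\star=1$, as claimed.

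If a ladder has an input $u$ with $\beta_u\le t/L$, then all of its bads have price at most $4W/L$, which is below $U/W$ by \eqref{eq:dilute}. Since every level is at least $L$, this applies whenever some input of the ladder is labeled $0$. The claim now gives all $0$-rules. With $t=L^2$, it also gives the statement about second outputs. If $U\ge2W$, then the bads in the ladder for $z$ have price at most $1<U/W$, so $z=0$.

Finally, the anchor is the only bad that is private for the reference club. The reference club must therefore be cheapest for it. Comparing with $o$ gives $4W\le\beta_o\cdot2W$, so $\beta_o\ge2$ and $o\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:encoding}]
If $U<1/2$, then Lemma~\ref{lem:up} shows that the $1$-rules hold, that $z=1$, and that $o\neq1$. This contradicts responsiveness. If $U\ge2W$, then Lemma~\ref{lem:down} gives the symmetric contradiction. Hence, $1/2\le U<2W$, and both lemmas apply.

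It follows that all $0$-rules and $1$-rules hold and that $o=\bot$. For a \textsc{Purify} gate with input $u$, either $\beta_u\ge L$ and the first output is $1$, or $\beta_u<L$ and the second output is $0$. So the labeling is valid.
\end{proof}

\section{Inapproximability}\label{sec:together}

It remains to choose the parameters. The exponent $1/4$ comes from two squarings: up to lower-order factors, Theorem~\ref{thm:simulation} needs $W\ge\alpha^2$, and Theorem~\ref{thm:encoding} needs clubs of size $W^2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By decreasing $\epsilon$, we may assume that it is rational. Take a Pure-Circuit instance. If it has no \textsc{Nor} gate, then labeling every node $0$ solves it. Otherwise, apply Lemma~\ref{lem:monotone}, and let $q-1$ be the number of nodes of the resulting circuit.

\proofstep{Step 1: Construction.}
Let $W$ be the smallest power of two that is at least $\max\set{q^{2/\epsilon},W_0}$, where $W_0$ is a sufficiently large constant depending only on $\epsilon$. Build the club economy of Section~\ref{sec:encoding}. After multiplying its costs by $L^2$, they are powers of two in $[1,C]$ with $C=4WL^2$. There are at most two ladders per node, and each has $2\log_2L$ bads. In the notation of Section~\ref{sec:simulation},
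\begin{equation}\label{eq:sizes}
r=O(q\log W),\qquad s=O(q^2\log W),\qquad W^2\le n=O(q^2W^2).
\end{equation}
The number $n$ of agents does not depend on $\alpha$, so we may set $\alpha=\lceil n^{1/4-\epsilon}\rceil$. Build the chores instance of Section~\ref{sec:simulation}, and multiply its costs by $C$. They become integer powers of two.

Each of $q$, $r$, $s$, $L$, $C$, and $\alpha$ is at most $n^3$. Hence, $m$ and the largest cost $c_{\max}$ are bounded by fixed powers of $n$. Choose the absolute constant $\kappa$ so that $2nm\,c_{\max}\le n^\kappa$. For fixed $\epsilon$, the number $n$ is polynomial in $q$, so the construction takes polynomial time.

\proofstep{Step 2: The slack is small enough.}
By \eqref{eq:sizes}, we have $\alpha^2\le4n^{1/2}n^{-2\epsilon}=O(qW^{1-4\epsilon})$. Since $q^4\le W^{2\epsilon}$,
\[
16rs\alpha^2=O\bigl(q^4W^{1-4\epsilon}\log^2W\bigr)=O\bigl(W^{1-2\epsilon}\log^2W\bigr).
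\]
This is at most $W$ when $W_0$ is large enough.

\proofstep{Step 3: Decoding.}
Let $X$ be $n^{1/4-\epsilon}$-EF1 and $(1+n^{-\kappa})$-fPO. Since $m>n$, it has no empty bundle, so it is fPO by Lemma~\ref{lem:robust}. By Theorem~\ref{thm:simulation} and Step~2, we can compute a $W$-coarse Lindahl equilibrium from $X$. Theorem~\ref{thm:encoding} turns it into a valid labeling with $o=\bot$. By Lemma~\ref{lem:monotone}, this labeling solves the Pure-Circuit instance. The result follows from Theorem~\ref{thm:pure}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:constant}]
For hardness, use the reduction above with $\epsilon=1/8$ and $W_0\ge\alpha^4$, where $\alpha$ is now the given constant. Then $n^{1/8}\ge\alpha$, and every fPO allocation is $(1+n^{-\kappa})$-fPO. For membership, every EF1 allocation is $\alpha$-EF1, and computing an EF1 and fPO allocation of additive chores is in PPAD \citep[Theorem~1]{Shah26}.
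\end{proof}

Market-based algorithms often certify fairness through prices as well. Given supporting weights, let the price of a chore be the lowest bid on it. The allocation is \emph{$\alpha$-price-EF1} if the price of each nonempty bundle, after deleting its most expensive chore, is at most $\alpha$ times the price of any bundle. For this stronger requirement, one of the two squarings disappears.

\begin{proposition}\label{prop:price}
For every fixed $\epsilon\in(0,1/2)$, it is PPAD-hard to compute an allocation together with supporting weights under which it is $n^{1/2-\epsilon}$-price-EF1.
\end{proposition}
\begin{proof}
An agent's bids equal the prices on her own bundle and are at least the prices elsewhere. So an $\alpha$-price-EF1 allocation is $\alpha$-EF1, and Lemma~\ref{lem:cohesive} applies to it. Comparing directly with a delegate who earns $\mu$ gives $e(i)\le\alpha\mu+\eta$ in place of Lemma~\ref{lem:earnings}. The proof of Theorem~\ref{thm:simulation} then works with $U=2s\alpha\mu/(DL)$ and yields a $4rs\alpha$-coarse Lindahl equilibrium.

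Now repeat the reduction with $W\ge\max\set{q^{4/\epsilon},W_0}$ and $\alpha=\lceil n^{1/2-\epsilon}\rceil$. By \eqref{eq:sizes}, we have $4rs\alpha=O(q^4W^{1-2\epsilon}\log^2W)$, which is at most $W$ when $W_0$ is large enough.
\end{proof}

\section{Discussion}\label{sec:discussion}

Divisible chores are well behaved in part because any one agent could take on all of them. Under EF1, however loosely it is approximated, an agent may be unable to take even a second heavy chore. Our reduction uses this to recreate the behavior of public bads inside a private instance. One consequence is that no polynomial-time rounding of a solution to a problem in CLS, such as an exact competitive equilibrium, can guarantee fPO and a constant approximation of EF1, unless $\mathrm{CLS}=\mathrm{PPAD}$.

Two questions remain. The first is the right exponent, which lies between $1/4$ and $1$. Is any factor $n^{1-\Omega(1)}$ achievable in polynomial time? The second concerns Pareto optimality among integral allocations. We tie a delegate to her club through heavy chores that she could never accept whole in a Pareto improvement, so the proof needs fractional efficiency. It leaves open whether a constant approximation of EF1 can be efficiently combined with the integral notion.

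\section*{AI Acknowledgment}
This paper, including its proofs, was produced by an AI system.

\appendix
\section{Missing Details from Section~\ref{sec:review}}\label{app:review}

\begin{proof}[Proof of Lemma~\ref{lem:robust}]
Let $X$ be $(1+\delta)$-fPO with no empty bundle. We find weights that nearly support $X$ and then round them.

\proofstep{Step 1: Nearly supporting weights.}
The convex set of fractional cost vectors is disjoint from the open convex set
\[
\set{y\in\R^N: y_i<c_i(X_i)/(1+\delta)\text{ for all }i}.
\]
The latter is unbounded below in every coordinate, so a separating hyperplane has a nonzero normal $w\ge0$. Writing $p_j=\min_iw_ic_i(j)$, separation gives
\[
\sum_{i\in N}w_ic_i(X_i)\le(1+\delta)\sum_{j\in M}p_j.
\]
The left side is positive because no bundle is empty. Hence, the smallest weight $w_{\min}$ is positive, and $w_{\min}\le p_j\le c_{\max}w_{\min}$ for all $j$.

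The bid of the holder of $j$ is at least $p_j$, and the excesses sum to at most $\delta m\,c_{\max}w_{\min}\le w_{\min}/(2n)$. Therefore,
\begin{equation}\label{eq:near}
w_ic_i(j)\le\Bigl(1+\frac{1}{2n}\Bigr)w_kc_k(j)\qquad\text{for all $i,k\in N$ and $j\in X_i$.}
\end{equation}

\proofstep{Step 2: Rounding.}
Let $x_i=\log_2w_i$. Viewed modulo $1$, these $n$ numbers leave an open arc of length at least $1/n$ empty. After scaling all weights by a common factor, we may thus assume that each $x_i$ has fractional part in $[0,1-1/n]$. Since $\log_2(1+1/(2n))<1/n$, taking logarithms in \eqref{eq:near} gives
\[
\bigl(\lfloor x_i\rfloor+\log_2c_i(j)\bigr)-\bigl(\lfloor x_k\rfloor+\log_2c_k(j)\bigr)<\frac1n+\Bigl(1-\frac1n\Bigr)=1.
\]
The left side is an integer, so it is at most $0$. Hence, the weights $2^{\lfloor x_i\rfloor}$ support $X$, and $X$ is fPO by Lemma~\ref{lem:weights}.
\end{proof}

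\end{document}
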